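\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{booktabs}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\be}{{\rm beta}}
\newcommand{\Be}{{\rm B}}
\newcommand{\Bin}{{\rm Bin}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the stable limit laws for beta-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Gnedin, Iksanov, Marynych
and M\"ohle that the number of collisions in the $\be\,(a,b)$-coalescent has
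a $(2-a)$-stable limit law for all $0<a\le 1$ and $b>0$. We compare the
process with a coalescent whose jump chain is exactly a stopped random walk.
On the time interval $[0,t]$ the two are within total variation distance
$O(\sqrt t)$, uniformly in the initial number of particles, and the
collisions after any fixed $t>0$ are too few to affect the limit. No
asymptotic analysis of the transition rates or of recursions is needed. The
same comparison gives the 1-stable limit for the total branch length of the
$\be\,(1,b)$-coalescent.
\end{abstract}

\section{Introduction}\label{intro}

The $\Lambda$-coalescents of Pitman \cite{Pit} and Sagitov \cite{Sag} are
systems of merging particles, parametrized by a finite measure $\Lambda$ on
$[0,1]$. When $m$ particles are present, any given $k$ of them collide and
become one particle at rate
\begin{equation}\label{lrates}
\lambda_{m,k}=\int_{[0,1]}x^{k-2}(1-x)^{m-k}\Lambda(\dd x),\qquad 2\le k\le m.
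\end{equation}
We write $\Pi_n(t)$ for the number of particles at time $t$ if there are $n$
at the start. The choice
\begin{equation}\label{beta}
\Lambda(\dd x)=\frac{x^{a-1}(1-x)^{b-1}}{\Be(a,b)}\,\dd x,\qquad a,b>0,
\end{equation}
defines the $\be\,(a,b)$-coalescent. For $a=b=1$ this is the
Bolthausen--Sznitman coalescent.

Let $X_n$ be the total number of collisions, that is, the number of jumps of
$\Pi_n$. The total branch length $L_n$ is the integral of $\Pi_n$ up to its
absorption at $1$. The number of segregating sites $M_n$ is, given $L_n$,
Poisson with mean $rL_n$, where $r>0$ is fixed. The main theorem of Gnedin,
Iksanov, Marynych and M\"ohle \cite[Theorem 3.1]{GIMM} says that $X_n$ is
asymptotically $(2-a)$-stable whenever $0<a\le1$ and $b>0$.

Our contribution is a short, self-contained proof of that theorem. The
argument in \cite{GIMM} compares each jump of $\Pi_n$ with a step of a random
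walk and then controls the accumulated error. We stay in continuous time and
change the measure $\Lambda$ once. Three facts are used.
\begin{enumerate}
\item For one particular measure the jump chain is a stopped random walk.
This is an example of Gnedin and Yakubovich \cite{GneYak}.
\item On $[0,t]$ that coalescent and the suitably time-scaled
$\be\,(a,b)$-coalescent are within total variation distance $\sqrt{ht}$,
where $h$ is an explicit integral that does not depend on $n$.
\item At any fixed time $t>0$ that coalescent has a number of particles which
is negligible on the scale of the fluctuations of $X_n$.
\end{enumerate}
The theorem follows by letting $n\to\infty$ and then $t\to0$.

Section \ref{survey} reviews the earlier proofs. In Section \ref{chain} we
verify the first fact and state the results. The second fact is proved in
Section \ref{distance}, and the third, together with the results, in Section
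\ref{proofs}. The appendix derives the classical limit theorem for the random
walk.

\section{A summary of limit laws and earlier proofs}\label{survey}

Throughout, $0<a\le1$ and $\alpha:=2-a\in[1,2)$. Complex powers and
logarithms take their principal values. The limit laws and the norming
constants are as follows.
\begin{itemize}
\item[(i)] For $a<1$, the law $\mathcal S_\alpha$ has characteristic function
$$
\exp\{(\ii z)^\alpha\}=\exp\big\{|z|^\alpha\big(\cos(\pi\alpha/2)
+\ii\sin(\pi\alpha/2)\,{\rm sgn}(z)\big)\big\},
$$
and $a_n:=(1-a)n$, $b_n:=(1-a)n^{1/\alpha}$.
\item[(ii)] For $a=1$, the law $\mathcal S_1$ has characteristic function
$$
\exp\{\ii z\log(\ii z)\}=\exp\{-\pi|z|/2+\ii z\log|z|\},
$$
and $a_n:=n/\log n+n\log\log n/\log^2n$, $b_n:=n/\log^2n$.
\end{itemize}
The distribution function $F_\alpha$ of $\mathcal S_\alpha$ is continuous.

\begin{center}
{\bf Table 1:} Proofs of $(X_n-a_n)/b_n\dod\mathcal S_\alpha$ for
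$\be\,(a,b)$-coalescents.\\[1mm]
\begin{small}
\begin{tabular}{cclc}
\toprule
$a$ & $b$ & method & source\\
\midrule
$a=1$ & $b=1$ & singularity analysis & \cite{DIMR2}\\
$0<a\le1$ & $b=1$ & random walk with a barrier & \cite{IksMoe,IksMoe2}\\
$0<a<1$ & $b>0$ & stochastic bounds on the jumps & \cite{GneYak}\\
$0<a<1$ & $b>0$ & Laplace transforms of the jumps & \cite{Delmas}\\
$0<a<1$ & $b=2-a$ & Poisson construction & \cite{KSW}\\
$0<a\le1$ & $b>0$ & recursion for a Wasserstein distance & \cite{GIMM}\\
$0<a\le1$ & $b>0$ & change of $\Lambda$ on a short time interval & this paper\\
\bottomrule
\end{tabular}
\end{small}
\end{center}

\paragraph{Comments:}
The only earlier proof known to us that covers the whole range is the one in
\cite{GIMM}. It needs uniform expansions of the transition probabilities, a
weighted $\ell^1$ bound on their distance from the limit, the
Kantorovich--Rubinstein representation, a lemma on the growth of linear
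recursions, and the stable limit for a renewal process. We use only the last
of these. Alsmeyer and Marynych \cite{AlsMar} extended the Wasserstein method
to general decreasing chains whose limiting jump has finite mean, a condition
which fails for $a=1$.

The ingredients of our proof have precedents. The measure $\nu^*$ below
appears, for $a<1$, in the Example in Section 3 of \cite{GneYak}. It is
observed there that the limit law for this measure comes directly from renewal
theory, and that coming down from infinity explains why an atom at $1$ has no
effect. Proposition \ref{tv} is a version for coalescents of the classical
Hellinger estimate for Poisson and L\'evy processes, see \cite{Liese} and
\cite[Section 33]{Sato}. Coalescents with different measures are compared at
small times in \cite{BBS,BBL} by adding or removing Poisson points, and
\cite{BBL} describes the number of particles by a differential equation of the
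kind used for \eqref{mean}. What appears to be new is the use of the Hellinger
estimate to reduce the whole theorem to the example of \cite{GneYak}.

\section{Main results}\label{chain}

None of our measures $\Lambda$ has an atom at $0$, so we describe a coalescent
by the measure $\nu(\dd x)=x^{-2}\Lambda(\dd x)$ on $(0,1]$ and say that it is
{\it driven by} $\nu$. Let $\Bin(m,x)$ denote a binomial variable. By
\eqref{lrates}, the rate of the jump from $m$ to $m-k$, $1\le k<m$, and the
total jump rate from $m$ are
\begin{equation}\label{rates}
g_{m,k}=\int\mmp\{\Bin(m,x)=k+1\}\,\nu(\dd x),\quad
\lambda_m=\int\mmp\{\Bin(m,x)\ge2\}\,\nu(\dd x).
\end{equation}
Multiplying $\nu$ by a positive constant only rescales time and leaves the law
of $X_n$ unchanged.

An asterisk marks the objects that belong to the coalescent driven by
\begin{equation}\label{star}
\nu^*(\dd x):=\alpha x^{-\alpha-1}\dd x+\delta_1(\dd x),
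\qquad\text{so that}\quad \nu^*([x,1])=x^{-\alpha}.
\end{equation}
To describe its jumps, put
\begin{equation}\label{q}
q_k:=\frac{\Gamma(k+1-\alpha)}{\Gamma(2-\alpha)\,k!}
=\prod_{j=2}^k\Big(1-\frac\alpha j\Big)
\le\prod_{j=2}^k\Big(1-\frac1j\Big)^\alpha=k^{-\alpha},\qquad k\in\mn,
\end{equation}
with equality if $\alpha=1$. Since $q_1=1$ and $q_k\downarrow0$, there is an
$\mn$-valued random variable $\xi$ with $\mmp\{\xi\ge k\}=q_k$. Let $S_k$ be
the sum of $k$ independent copies of $\xi$.

For $1\le k<m$, let $U$ be the $(k+1)$st smallest of $m$ independent uniform
points in $[0,1]$. Then $\mmp\{\Bin(m,x)\ge k+1\}=\mmp\{U\le x\}$, and
Fubini's theorem gives
\begin{equation}\label{tail}
\sum_{j=k}^{m-1}g^*_{m,j}=\me\,\nu^*([U,1])=\me U^{-\alpha}
=\frac{\Be(k+1-\alpha,m-k)}{\Be(k+1,m-k)}=\frac{q_k}{q_m}.
\end{equation}
Thus for $m\ge2$ we have $\lambda^*_m=1/q_m$, and the jump from $m$ is
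distributed as $\min(\xi,m-1)$. The jump chain of $\Pi_n^*$ is therefore a
copy of $\big(\max(n-S_k,1)\big)_{k\ge0}$, and
\begin{equation}\label{renewal}
\mmp\{X_n^*\le k\}=\mmp\{S_k\ge n-1\},\qquad k\in\mn.
\end{equation}
The stable limit for $X_n^*$ is now a standard fact about sums of independent
variables (Lemma \ref{classical}). We shall transfer it to $X_n$.

\begin{thm}[{\cite[Theorem 3.1]{GIMM}}]\label{main}
Let $b>0$, and let $X_n$ count the collisions in the $\be\,(a,b)$-coalescent.
Then, as $n\to\infty$,
\begin{itemize}
\item[\rm(i)] if $0<a<1$,
$$\frac{X_n-(1-a)n}{(1-a)n^{1/(2-a)}}\dod\mathcal S_{2-a};$$
\item[\rm(ii)] if $a=1$,
$$\frac{\log^2n}{n}X_n-\log n-\log\log n\dod\mathcal S_1.$$
\end{itemize}
\end{thm}

The same comparison yields Corollaries 3.2 and 3.3 of \cite{GIMM}, which for
$b=1$ go back to \cite{DIMR1}.

\begin{cor}\label{length}
In the $\be\,(1,b)$-coalescent, part {\rm(ii)} of Theorem \ref{main} remains
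true with $bL_n$ or $bM_n/r$ in place of $X_n$.
\end{cor}

\section{The total variation distance between coalescents}\label{distance}

\begin{assertion}\label{tv}
Let $\Pi_n$ be driven by $\nu(\dd x)=f(x)\nu^*(\dd x)$, and suppose that
$$
h:=\int\big(1-\sqrt{f(x)}\big)^2\nu^*(\dd x)<\infty.
$$
Then for all $n\in\mn$, all $t>0$ and every measurable set $A$ of paths on
$[0,t]$,
$$
\big|\mmp\{(\Pi_n(s))_{s\le t}\in A\}-\mmp\{(\Pi^*_n(s))_{s\le t}\in A\}\big|
\le\sqrt{ht}.
$$
\end{assertion}

\begin{proof}
A path $w$ on $[0,t]$ is determined by its states $n=m_0>\dots>m_j$ and its
$j\ge0$ jump times. With respect to counting measure for the states and
Lebesgue measure for the times, the law of $(\Pi_n(s))_{s\le t}$ has density
$$
D(w)=\exp\Big(-\int_0^t\lambda_{w(s)}\,\dd s\Big)
\prod_{i=0}^{j-1}g_{m_i,\,m_i-m_{i+1}}.
$$
Let $D^*$ be the density for $\nu^*$, and let a tilde refer to a third
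coalescent, driven by $\tilde\nu:=\sqrt f\,\nu^*\le(\nu+\nu^*)/2$. By
\eqref{rates} and the Cauchy--Schwarz inequality,
$\tilde g_{m,k}\le(g_{m,k}\,g^*_{m,k})^{1/2}$. Again by \eqref{rates},
$$
\lambda_m+\lambda_m^*-2\tilde\lambda_m
=\int\mmp\{\Bin(m,x)\ge2\}\big(1-\sqrt{f(x)}\big)^2\nu^*(\dd x)\le h.
$$
Hence $\sqrt{DD^*}\ge e^{-ht/2}\tilde D$ pointwise. As $\tilde D$ is a
probability density, $\rho:=\int\sqrt{DD^*}\ge e^{-ht/2}$. Writing
$|D-D^*|=|\sqrt D-\sqrt{D^*}|\,(\sqrt D+\sqrt{D^*})$ and using
Cauchy--Schwarz once more, we bound the difference in question by
$$
\frac12\int|D-D^*|\le\frac12\sqrt{(2-2\rho)(2+2\rho)}
\le\sqrt{1-e^{-ht}}\le\sqrt{ht}.
$$
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

After rescaling time, the $\be\,(a,b)$-coalescent is driven by $\nu=f\nu^*$,
where $f(x)=(1-x)^{b-1}$ for $x<1$ and $f(1)=0$. Proposition \ref{tv}
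applies, because
$$
h=1+\alpha\int_0^1\big(1-(1-x)^{(b-1)/2}\big)^2x^{a-3}\,\dd x<\infty.
$$
Indeed, the integrand is $O(x^{a-1})$ near $0$ and $O(1+(1-x)^{b-1})$ near
$1$.

Next we show that, for every fixed $t>0$,
\begin{equation}\label{few}
\Pi_n^*(t)/b_n\to0\quad\text{in probability as }n\to\infty.
\end{equation}
Let $a<1$. The mean time that $\Pi_n^*$ spends in a state $m\ge2$ is at most
$1/\lambda_m^*=q_m\le m^{-\alpha}$. Markov's inequality for the time spent
above a level $K\ge1$ gives
$$
\mmp\{\Pi_n^*(t)>K\}\le\frac1t\sum_{m>K}m^{-\alpha}.
$$
This proves \eqref{few}, since $\alpha>1$ and $b_n\to\infty$. Now let $a=1$.
Summing \eqref{tail} over $k$ gives
$\sum_{k<m}kg^*_{m,k}=m\sum_{k<m}1/k\ge m\log m$ for all $m\ge1$. By the
forward equation and Jensen's inequality, $u(t):=\me\Pi_n^*(t)$ satisfies
$$
u'(t)\le-\me\big(\Pi_n^*(t)\log\Pi_n^*(t)\big)\le-u(t)\log u(t).
$$
So $e^t\log u(t)$ is nonincreasing, and \eqref{few} follows from
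\begin{equation}\label{mean}
\me\Pi_n^*(t)\le n^{\exp(-t)}=o(b_n).
\end{equation}

Finally, let $X_n(t)$ be the number of collisions up to time $t$. Each
collision lowers the number of particles, so
$$
X_n(t)\le X_n\le X_n(t)+\Pi_n(t),
$$
and likewise with asterisks. Both bounds depend only on the path on $[0,t]$.
Applying Proposition \ref{tv} to each of them, we obtain for all $y\in\mr$
$$
\mmp\{X_n^*+\Pi_n^*(t)\le y\}-\sqrt{ht}\ \le\ \mmp\{X_n\le y\}\ \le\
\mmp\{X_n^*-\Pi_n^*(t)\le y\}+\sqrt{ht}.
$$
Take $y=a_n+xb_n$ with $x$ fixed. By \eqref{few} and Lemma \ref{classical},
both outer probabilities tend to $F_\alpha(x)$ as $n\to\infty$. Since $t>0$ is
arbitrary, $\mmp\{X_n\le a_n+xb_n\}\to F_\alpha(x)$. \qed

\begin{rem}
The square in the definition of $h$ is essential. For $b\ne1$ we have
$\int|1-f|\,\dd\nu^*=\infty$, so one cannot pass from $\nu^*$ to $\nu$ by
adding and removing Poisson points at a finite rate.
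\end{rem}

\begin{rem}
The beta density entered only through $h<\infty$. The proof therefore covers
every finite $\Lambda$ with a density of the form
$cx^{a-1}(1+O(x^\varepsilon))$ as $x\to0$, where $c>0$ and
$\varepsilon>1-a/2$. For $a<1$ a weaker condition on $\varepsilon$ is known to
suffice \cite{Delmas}.
\end{rem}

\subsection{Proof of Corollary \ref{length}}

For $a=1$ the measure \eqref{beta} satisfies
$x^{-2}\Lambda(\dd x)=b\,\nu(\dd x)$, with $\nu$ as above. Hence $bL_n$ is
distributed as the total length $L_n'$ of the coalescent $\Pi_n$ driven by
$\nu$. Counting binary collisions only, we get
$$
\lambda_m\ge\binom m2\frac1{m+b-2}\ge\frac m{2b+2},\qquad m\ge2.
$$
So a visit to any state adds at most $2b+2$ to $L'_n$ on average. Since
$\lambda_m^*=m$, the length $L_n^*$ is a sum of $X_n^*$ standard exponential
variables, independent of each other and of $X_n^*$. Thus
$\me(L_n^*-X_n^*)^2=\me X_n^*\le n$.

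Fix $t>0$. By Proposition \ref{tv} we can couple $\Pi_n$ and $\Pi_n^*$ on
$[0,t]$ so that they agree on an event $G$ of probability at least
$1-\sqrt{ht}$. After time $t$ let them run independently. On $G$ the two
lengths differ only by the parts gathered after time $t$, so \eqref{mean}
gives
$$
\me\big(|L_n'-X_n^*|\,1_G\big)\le(2b+3)\,\me\Pi_n^*(t)+\sqrt n=o(b_n).
$$
At each point the characteristic functions of $(L_n'-a_n)/b_n$ and
$(X_n^*-a_n)/b_n$ therefore differ by at most $2\sqrt{ht}+o(1)$. As $t$ is
arbitrary, Lemma \ref{classical} gives the claim for $bL_n$. The claim for
$bM_n/r$ follows from $\me(M_n-rL_n)^2=r\,\me L_n=O(n)=o(b_n^2)$. \qed

\section{Appendix}

In view of \eqref{renewal}, the next lemma is a known result of renewal
theory, see \cite{Feller} for $a<1$ and \cite[Proposition 2]{IksMoe} for
$a=1$. We include the usual proof so that the constants can be checked. For
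$a<1$ the transform of $\xi$ is also computed in \cite[Lemma 2.1]{Delmas}.

\begin{lemma}\label{classical}
For $0<a\le1$ we have $(X_n^*-a_n)/b_n\dod\mathcal S_\alpha$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We use the identity $\me s^\xi=1-(1-s)\sum_{k\ge1}q_ks^{k-1}$, $|s|<1$. The
closed forms obtained from it extend by continuity to $s=e^{-\ii\theta}$, for
which $1-s=\ii\theta+O(\theta^2)$ as $\theta\to0$. Fix $x\in\mr$.

Let $a<1$ and $\mu:=1/(1-a)$. By \eqref{q} and the binomial series,
$$
\me s^\xi=1-\mu\,\frac{(1-s)-(1-s)^\alpha}{s},\qquad
\log\me e^{-\ii\theta\xi}=-\ii\mu\theta+\mu(\ii\theta)^\alpha+O(\theta^2).
$$
Taking $\theta=z/(\mu k)^{1/\alpha}$ shows that
$W_k:=(\mu k-S_k)/(\mu k)^{1/\alpha}\dod\mathcal S_\alpha$. The event
$\{S_k\ge n-1\}$ is $\{W_k\le x_n\}$ with
$x_n:=(\mu k-n+1)/(\mu k)^{1/\alpha}$. For $k=\lfloor a_n+xb_n\rfloor$ we have
$\mu k=n+xn^{1/\alpha}+O(1)$, so $x_n\to x$.

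Let $a=1$. Then $q_k=1/k$, and
$$
\me s^\xi=1+\frac{(1-s)\log(1-s)}{s},\qquad
\log\me e^{-\ii\theta\xi}=\ii\theta\log(\ii\theta)+O(\theta^2\log^2|\theta|).
$$
Taking $\theta=z/k$ shows that $W_k:=\log k-S_k/k\dod\mathcal S_1$. The event
$\{S_k\ge n-1\}$ is $\{W_k\le x_n\}$ with $x_n:=\log k-(n-1)/k$. For
$k=\lfloor a_n+xb_n\rfloor$ we have
$$
\log k=\log n-\log\log n+o(1),\qquad
\frac{n-1}{k}=\log n-\log\log n-x+o(1),
$$
so again $x_n\to x$.

In both cases \eqref{renewal} and the continuity of $F_\alpha$ give
$\mmp\{X_n^*\le a_n+xb_n\}=\mmp\{W_k\le x_n\}\to F_\alpha(x)$.
\end{proof}

\end{document}
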